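\documentclass[12pt]{amsart}
\usepackage{amssymb, amstext, amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Prf}{\noindent\textbf{Proof.\ }}
\newcommand{\bx}{\hfill$\blacksquare$\medbreak}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbD}{{\mathbb{D}}}
\newcommand{\bbT}{{\mathbb{T}}}
\newcommand{\Hd}{{\mathbb{H}^{\infty}_{d}}}
\newcommand{\F}{{\mathcal{F}}}
\newcommand{\J}{{\mathcal{J}}}
\newcommand{\K}{{\mathcal{K}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\N}{{\mathcal{N}}}
\newcommand{\U}{{\mathcal{U}}}
\newcommand{\W}{{\mathcal{W}}}
\newcommand{\fM}{{\mathfrak{M}}}
\newcommand{\fO}{{\mathfrak{O}}}
\newcommand{\fP}{{\mathfrak{P}}}
\newcommand{\fR}{{\mathfrak{R}}}
\newcommand{\fS}{{\mathfrak{S}}}
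\newcommand{\rank}{\operatorname{rank}}
\newcommand{\qand}{\quad\text{and}\quad}
\newcommand{\qfor}{\quad\text{for}\quad}

\begin{document}

\title[The free Hardy algebra]{The free Hardy algebra is a Sylvester domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the algebra $\Hd$ of bounded noncommutative analytic
functions on the row ball is a Sylvester domain, for every
$1\leq d\leq\infty$. This answers a question of Augat, Martin and
Shamovich and provides $\Hd$ with a universal skew field of fractions.
We show that a bounded matrix which factors through $r$ dimensions over
the formal power series does so over $\Hd$, with no loss of norm. We
also determine how much of the McVoy-Rubel theorem survives in several
noncommuting variables: for $d\geq 2$ the ring $\Hd$ is right coherent
but not left coherent.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

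The counterpart of $H^\infty(\bbD)$ in $d$ noncommuting variables is
the free Hardy algebra $\Hd$, also known as the noncommutative analytic
Toeplitz algebra \cite{AP,DP,Pop2,SSS}. It has no zero divisors, but
for $d\geq 2$ it satisfies neither Ore condition, and so its fractions
cannot be formed in the usual way. Cohn's theory \cite{Cohn} supplies a
universal skew field of fractions for every \textit{semifir}, that is,
for every ring whose finitely generated right ideals are free of unique
rank. Klep, Vinnikov and Vol\v{c}i\v{c} \cite{KVV} applied this theory
to germs of noncommutative analytic functions. Augat, Martin and
Shamovich \cite{AMS} then showed that the ring of \textit{all} uniformly
analytic functions on a row ball is a semifir, and so obtained a skew
field of meromorphic functions on the ball. Their method trivializes a
linear relation after the radius of the ball is decreased, and it does
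not extend to \textit{bounded} functions. Indeed, $\Hd$ is not a
semifir. The rings which embed in a skew field with no loss of rank form
the larger class of \textit{Sylvester domains} of Dicks and Sontag
\cite{DS}, and it is asked in \cite[Section 2]{AMS} whether $\Hd$
belongs to this class. The answer was known to be positive for $d=1$;
see \cite{Quad}.

Our first purpose is to give a positive answer for every $d$, including
$d=\infty$ (Theorem~\ref{sylvester}). We also prove a quantitative
statement. If a matrix $A$ over $\Hd$ is a product of an $m\times r$ and
an $r\times n$ matrix of formal power series, with no convergence
assumed, then it is such a product over $\Hd$, and the factors can be
chosen to have norms $1$ and $\|A\|$ (Theorem~\ref{formal}). The
resulting skew field is the analogue of the Nevanlinna class. For finite
$d$ we locate it among the fields of \cite{AMS} and show that it is
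generated by the Fock space. The proofs are elementary. As in
\cite{AMS}, the analytic tool is the Beurling theorem of Popescu
\cite{Pop1} and Davidson and Pitts \cite{DP}. In general that theorem
gives no bound on the number of generators of an invariant subspace, and
the point is to obtain one for the subspaces that occur here.

Our second purpose is to describe the linear relations over $\Hd$.
McVoy and Rubel \cite{MR} proved that $H^\infty(\bbD)$ is coherent, so
that the solutions of a finite linear system over $H^\infty(\bbD)$ form
a finitely generated module. In several commuting variables this can
fail; it does so for the multipliers of the Drury-Arveson space when
$d\geq 3$ \cite{Sas}, and these form a quotient of $\Hd$. For $\Hd$
itself the answer depends on the side. The solutions of $Ax=0$ always
form a free module of finite rank. On the other hand, for $d\geq 2$ we
exhibit a single equation $xa+yb=0$ whose solutions are not even
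countably generated (Theorem~\ref{left}).

\section{The inner rank over $\Hd$}\label{S:rank}

Fix $1\leq d\leq\infty$. Let $\fS$ be the ring of all formal power
series $f=\sum_w \hat f(w) z^w$ with complex coefficients, where $w$
runs over the words in $d$ letters, and let $\fP$ be the subring of
polynomials. We write $f(0)$ for the constant term of $f$. A comparison
of terms of lowest degree shows that $\fS$ has no zero divisors. The
\textit{Fock space} $\F$ is the Hilbert space of series with square
summable coefficients, and
\[
\Hd=\{a\in\fS : a\F\subseteq\F\}.
\]
Elements of $\F^n$ and $\fS^n$ are written as columns. An $m\times n$
matrix $A$ over $\Hd$ acts by left multiplication as a bounded operator
from $\F^n$ to $\F^m$, and $\|A\|$ denotes the norm of this operator. We
call $A$ \textit{inner} if the operator is an isometry. It is well known
that $\Hd$ is the algebra of bounded noncommutative functions on the
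\textit{row ball}, the set of $d$-tuples $X$ of square matrices with
$\|\sum_i X_iX_i^*\|<1$ \cite{Pop2,SSS}.

\begin{defn}\label{defrank}
Let $A$ be an $m\times n$ matrix over a nonzero ring $\fR$. The
\textit{inner rank} $\rho_{\fR}(A)$ is the least $r\geq 0$ such that
$A=PQ$ for an $m\times r$ matrix $P$ and an $r\times n$ matrix $Q$ over
$\fR$. An $n\times n$ matrix is \textit{full} if its inner rank is $n$.
The ring $\fR$ is a \textit{Sylvester domain} if
\[
\rho_{\fR}(A)+\rho_{\fR}(B)\leq n
\]
whenever $A$ has $n$ columns, $B$ has $n$ rows and $AB=0$.
\end{defn}

We write $\rho$ for the inner rank over $\Hd$. (The word `inner' in this
term is unrelated to inner matrices.)

The right creation operators $R_iy=yz_i$ act on each $\F^n$. They are
isometries with orthogonal ranges, they commute with left
multiplications, and
\begin{equation}\label{expand}
y=y(0)+\sum_i R_iR_i^*y \qfor y\in\F^n,
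\end{equation}
where the sum converges in norm. The coefficient of $z^w$ in $R_i^*y$ is
$\hat y(wi)$, and we use this formula to define $R_i^*$ on all matrices
over $\fS$. If $P$ is such a matrix and $q$ is a column over $\fS$, then
a comparison of coefficients gives
$R_i^*(Pq)=P(R_i^*q)+(R_i^*P)q(0)$. In particular,
\begin{equation}\label{commute}
R_i^*(Pq)=P(R_i^*q) \quad\text{whenever } q(0)=0.
\end{equation}

A closed subspace $\M\subseteq\F^m$ will be called \textit{invariant} if
$R_i\M\subseteq\M$ for all $i$. Its \textit{wandering subspace} is
\[
\W(\M)=\M\ominus\bigoplus_i R_i\M .
\]
The following is the case of the Beurling theorem \cite{Pop1,DP} that we
need. We include the short proof.

\begin{lem}\label{beurling}
Let $\M\subseteq\F^m$ be invariant, with $s=\dim\W(\M)<\infty$. Then
$\M=V\F^s$ for an inner $m\times s$ matrix $V$ over $\Hd$. Every
$m\times n$ matrix $A$ over $\Hd$ with $A\F^n\subseteq\M$ factors
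uniquely as $A=VT$ with $T$ a matrix over $\Hd$, and $\|T\|=\|A\|$.
\end{lem}

\Prf Put $\W=\W(\M)$. For every $k$ we have
\[
\M=\Big(\bigoplus_{|w|<k}\W z^w\Big)\oplus
\Big(\bigoplus_{|w|=k}\M z^w\Big).
\]
The second summand consists of series with no terms of degree less than
$k$, and so these summands intersect in $\{0\}$. Hence, if
$v_1,\dots,v_s$ is an orthonormal basis of $\W$, the vectors $v_jz^w$
form an orthonormal basis of $\M$. Let $V:\F^s\to\F^m$ be the isometry
that sends $e_jz^w$ to $v_jz^w$. It has range $\M$ and commutes with the
$R_i$. If $A\F^n\subseteq\M$, put $T=V^*A$. Then $VT=A$ and
\[
VTR_i=AR_i=R_iVT=VR_iT,
\]
so that $T$ commutes with the $R_i$ as well.

Finally, a bounded operator $X:\F^n\to\F^m$ that commutes with the $R_i$
is left multiplication by the matrix with columns $Xe_1,\dots,Xe_n$.
This is clear on polynomials, and it follows in general by passing to
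the limit in each coefficient. Thus $V$ and $T$ are matrices over $\Hd$.
The uniqueness of $T$ and the value of its norm follow because $V$ is an
isometry. \bx

When $d\geq 2$, the wandering subspace of an invariant subspace of $\F$
can have any countable dimension. The next lemma bounds this dimension
for subspaces which are invariant under the $R_i^*$ up to finitely many
linear conditions. The argument is a version of the one used for nearly
invariant subspaces of the backward shift \cite{Hitt}.

\begin{lem}\label{count}
Let $\M\subseteq\F^m$ be invariant and let $\varepsilon:\M\to E$ be a
linear map into a vector space $E$. Suppose that every
$y\in\ker\varepsilon$ satisfies $y(0)=0$ and $R_i^*y\in\M$ for all $i$.
Then $\dim\W(\M)\leq\dim E$.
\end{lem}

\Prf By (\ref{expand}), $\ker\varepsilon$ is contained in
$\bigoplus_iR_i\M$. Therefore $\varepsilon$ is injective on $\W(\M)$.
\bx

Our first application of Lemma~\ref{count} is to kernels.

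\begin{thm}\label{kernel}
Let $A$ be an $m\times n$ matrix over $\Hd$. Then there exist an integer
$k$ with $0\leq k\leq n-\rho(A)$ and an inner $n\times k$ matrix $K$
over $\Hd$ with the following properties: $AK=0$, and every matrix $B$
over $\Hd$ with $AB=0$ factors uniquely as $B=KB'$ over $\Hd$, with
$\|B'\|=\|B\|$.
\end{thm}

\Prf The subspace $\N=\{y\in\F^n: Ay=0\}$ is invariant. Put
\[
E=\{y(0):y\in\N\}\subseteq\bbC^n .
\]
If $y\in\N$ and $y(0)=0$, then (\ref{commute}) gives
$AR_i^*y=R_i^*(Ay)=0$. Hence Lemma~\ref{count} applies to the map
$\varepsilon(y)=y(0)$, and $k=\dim\W(\N)$ is at most $\dim E$. By
Lemma~\ref{beurling} we have $\N=K\F^k$ for an inner matrix $K$. If
$AB=0$, then the range of $B$ lies in $\N$, and the same lemma gives the
required factorization of $B$.

It remains to show that $\rho(A)\leq n-k$. Let $\M$ be the closure of
$A\F^n$, which is invariant, and let $\Pi$ be the orthogonal projection
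onto $\W(\M)$. For $y\in\F^n$, equation (\ref{expand}) gives
\[
Ay=A\,y(0)+\sum_iR_i(AR_i^*y),
\]
and the last sum belongs to $\bigoplus_iR_i\M$. Therefore
\[
\Pi Ay=\Pi A\,y(0) \qfor y\in\F^n .
\]
It follows that the linear map $c\mapsto\Pi Ac$ from $\bbC^n$ to
$\W(\M)$ has dense range, and so is surjective. It also follows that
this map vanishes on $E$. Hence
\[
\dim\W(\M)\leq n-\dim E\leq n-k .
\]
By Lemma~\ref{beurling}, $A=VT$ where $V$ has at most $n-k$ columns.
\bx

The question from \cite{AMS} can now be answered.

\begin{thm}\label{sylvester}
For every $1\leq d\leq\infty$, the ring $\Hd$ is a Sylvester domain.
\end{thm}

\Prf Suppose that $A$ has $n$ columns and $AB=0$. With $k$ and $K$ as in
Theorem~\ref{kernel} we have $B=KB'$, and so
$\rho(B)\leq k\leq n-\rho(A)$. \bx

The second application of Lemma~\ref{count} shows that the inner rank of
a bounded matrix can be computed formally.

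\begin{thm}\label{formal}
Let $A$ be a nonzero $m\times n$ matrix over $\Hd$ and let
$r=\rho_{\fS}(A)$. Then $A=VT$, where $V$ is an inner $m\times r$ matrix
and $T$ is an $r\times n$ matrix over $\Hd$ with $\|T\|=\|A\|$. In
particular, $\rho(A)=\rho_{\fS}(A)$.
\end{thm}

\Prf Write $A=PQ$, where $P$ is an $m\times r$ matrix and $Q$ is an
$r\times n$ matrix over $\fS$, and consider
\[
\M=\F^m\cap P\,\fS^r .
\]
Clearly $R_i\M\subseteq\M$ and $A\F^n\subseteq\M$.

We claim that $\M$ is closed. Identify $\fS^r$ with the algebraic dual
of $\fP^r$ by pairing coefficients, and do the same for $\fS^m$. Each
coefficient of $Pq$ involves only finitely many coefficients of $q$.
Hence the map $q\mapsto Pq$ is the transpose of a linear map
$\tau:\fP^m\to\fP^r$, and its range $P\,\fS^r$ is the annihilator of
$\ker\tau$. This annihilator is closed under coefficientwise
convergence. Norm convergence in $\F^m$ implies coefficientwise
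convergence, and the claim follows.

Now put $Z=\{q(0): q\in\fS^r,\ Pq=0\}$ and define
\[
\varepsilon:\M\longrightarrow\bbC^r/Z,\qquad
\varepsilon(Pq)=q(0)+Z .
\]
This is a well defined linear map. Suppose that $y=Pq$ belongs to its
kernel. After subtracting from $q$ a column annihilated by $P$, we may
assume that $q(0)=0$. Then $y(0)=0$, and (\ref{commute}) gives
\[
R_i^*y=P(R_i^*q)\in\F^m\cap P\,\fS^r=\M .
\]
By Lemma~\ref{count}, $s=\dim\W(\M)$ is at most $r$.
Lemma~\ref{beurling} now yields $A=VT$ with $V$ an inner $m\times s$
matrix and $\|T\|=\|A\|$. Finally, $r\leq\rho(A)\leq s\leq r$, since a
factorization over $\Hd$ is also one over $\fS$. \bx

\section{The field of fractions of $\Hd$}\label{S:field}

We recall the following theorem from \cite{DS}; see also
\cite[Section 7.5]{Cohn}. If $\fR$ is a Sylvester domain, then the ring
$\U(\fR)$ obtained by universally inverting all full matrices over $\fR$
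is a skew field. It contains $\fR$ and is generated by $\fR$ as a skew
field, and the rank over $\U(\fR)$ of any matrix over $\fR$ equals its
inner rank. The skew field $\U(\fR)$ is the \textit{universal field of
fractions} of $\fR$. Every semifir is a Sylvester domain. By the
universal property, an inclusion of Sylvester domains under which full
matrices remain full extends uniquely to an inclusion of their universal
fields of fractions.

Theorem~\ref{sylvester} therefore has the following consequence.

\begin{cor}\label{field}
For every $1\leq d\leq\infty$, the ring $\Hd$ has a universal field of
fractions $\U_d=\U(\Hd)$, over which every full matrix is invertible.
\end{cor}

For the rest of this section we assume that $d<\infty$. For $r>0$, let
$\fO_d(r)$ be the ring of those $f\in\fS$ for which
\[
\limsup_{\ell\to\infty}
\Big(\sum_{|w|=\ell}|\hat f(w)|^2\Big)^{1/2\ell}\leq\frac1r .
\]
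The ring $\fS$ is a semifir \cite{Cohn}. It is shown in \cite{AMS} that
each $\fO_d(r)$ is a semifir and that full matrices over $\fO_d(r)$
remain full over $\fS$. Thus $\fM_d(r)=\U(\fO_d(r))$, the field of
meromorphic functions on the row ball of radius $r$, is a subfield of
$\U(\fS)$. We have
\[
\fO_d(r)\subseteq\Hd\subseteq\F\subseteq\fO_d(1) \qfor r>1,
\]
where the first inclusion holds because the multiplier norm of a
homogeneous polynomial equals its norm in $\F$.

Let $f\mapsto f^t$ be the anti-automorphism of $\fS$ that reverses
words. It carries $\Hd$ onto the algebra $(\Hd)^t$ of bounded
noncommutative functions on the \textit{column ball}
$\|\sum_iX_i^*X_i\|<1$.

\begin{thm}\label{nevanlinna}
Let $d<\infty$. Then $\fM_d(r)\subseteq\U_d\subseteq\fM_d(1)$ for all
$r>1$, and $\U_d$ is the subfield of $\U(\fS)$ generated by $\F$.
Furthermore, word reversal extends to an anti-automorphism of $\U_d$,
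and $\U_d$ is also the universal field of fractions of $(\Hd)^t$.
\end{thm}

\Prf By Theorem~\ref{formal}, a full matrix over $\Hd$ is full over
$\fS$, and hence over the smaller ring $\fO_d(1)$. Similarly, a full
matrix over $\fO_d(r)$, $r>1$, is full over $\fS$ and hence over $\Hd$.
This gives the two inclusions.

Next we show that $\F\subseteq\U_d$. That each element of $\F$ is a
quotient of multipliers is known \cite{JM}, and the argument is brief.
Given $f\in\F$, let $\M\subseteq\F^2$ be the invariant subspace
generated by the column $y$ with entries $f$ and $1$. For each nonempty
word $w$ the vector $yz^w$ is orthogonal to $\W(\M)$. Hence $\W(\M)$ is
spanned by the projection of $y$. By Lemma~\ref{beurling} there exist
$a,b\in\Hd$ and $g\in\F$ with $f=ag$ and $1=bg$. Thus $f=ab^{-1}$ lies
in $\U_d$. Since $\Hd\subseteq\F$, the subfield generated by $\F$ is
exactly $\U_d$.

Finally, a square matrix $(a_{ij})$ over $\fS$ is full if and only if
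$(a_{ji}^t)$ is full. So reversal extends to an anti-automorphism of
$\U(\fS)$. It maps $\F$ onto itself, and therefore it maps $\U_d$ onto
itself. As it carries $\Hd$ onto $(\Hd)^t$, the last assertion follows.
\bx

For the next corollary we use one more result on the rings $\fO_d(r)$: a
full square matrix over $\fO_d(1)$ takes an invertible value at some
point of the row ball. See \cite{AMS} and \cite[Section 2]{AMTS}; the
corresponding result for germs is in \cite{KVV}.

\begin{cor}\label{evaluation}
Let $d<\infty$ and let $A$ be a matrix over $\Hd$. Then
\[
\rho(A)=\max_X\frac{\rank A(X)}{N},
\]
where $X$ runs over the $d$-tuples of $N\times N$ matrices in the row
ball and $N\geq 1$. In particular, if $A$ is a nonzero $n\times n$
matrix and $\det A(X)=0$ throughout the row ball, then $A=VT$, where $V$
is inner with fewer than $n$ columns and $\|T\|=\|A\|$.
\end{cor}

\Prf Put $r=\rho(A)$. Evaluating a factorization through $r$ dimensions
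gives $\rank A(X)\leq rN$. On the other hand, $A$ has rank $r$ over
$\U_d$, and so it has an $r\times r$ submatrix which is invertible over
$\U_d\subseteq\fM_d(1)$. This submatrix is full over $\fO_d(1)$, and
hence it is invertible at some $X$. For this $X$ we have
$\rank A(X)\geq rN$. The last statement now follows from
Theorem~\ref{formal}. \bx

\section{Coherence}\label{S:coherence}

We return to $1\leq d\leq\infty$. A ring is \textit{right coherent} if
each of its finitely generated right ideals is finitely presented, and
\textit{left coherent} if the same holds for left ideals.

Let $H^2$ and $H^\infty$ denote the Hardy spaces of the disc. The Fock
space is the orthogonal sum of the subspaces $\{g(z_1)z^w: g\in H^2\}$,
where $w$ runs over the words that do not begin with the first letter.
Left multiplication by $h(z_1)$ acts on each summand as multiplication
by $h$ on $H^2$. Hence $h(z_1)\in\Hd$ for all $h\in H^\infty$.
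Conversely, setting $z_i=0$ for all $i\geq 2$ defines a surjective
homomorphism $\pi:\Hd\to H^\infty$ with $\pi(h(z_1))=h$.

On the right, the theorem of McVoy and Rubel remains true.

\begin{thm}\label{right}
For every $1\leq d\leq\infty$, the ring $\Hd$ is right coherent.
Moreover:
\begin{enumerate}
\item every finitely presented right module has a resolution of length
at most $2$ by free modules of finite rank;
\item every finitely generated projective right module is free;
\item the intersection of two principal right ideals is principal;
\item the weak global dimension of $\Hd$ is $2$.
\end{enumerate}
\end{thm}

\Prf Write $\fR=\Hd$. By Theorem~\ref{kernel}, every $m\times n$ matrix
$A$ over $\fR$ fits into an exact sequence of right modules
\begin{equation}\label{resolution}
0\longrightarrow\fR^k\overset{K}{\longrightarrow}\fR^n
\overset{A}{\longrightarrow}\fR^m,
\qquad k\leq n-\rho(A).
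\end{equation}
This proves (1), and the case $m=1$ gives right coherence. A finitely
generated projective module is the kernel of an idempotent matrix, which
proves (2). For (3), let $a$ and $b$ be nonzero and take $A=(a,\,-b)$.
Then $k\leq 1$, and $a\fR\cap b\fR$ is a homomorphic image of the kernel
of $A$.

Every module is a direct limit of finitely presented modules, and so (1)
implies that the weak global dimension is at most $2$. Suppose that it
is at most $1$. Put
\[
\alpha(\zeta)=1-\zeta \qand
\beta(\zeta)=\exp\Big(-\frac{1+\zeta}{1-\zeta}\Big),
\]
and let $A=(\alpha(z_1),\,\beta(z_1))$. The two entries of $A$ commute,
and so $k=1$ in (\ref{resolution}). The right ideal $A\fR^2$ is flat and
finitely presented, hence projective. Therefore the column $K$ has a
left inverse over $\fR$. Applying $\pi$, we obtain
$k_1,k_2,l_1,l_2\in H^\infty$ with
\[
\alpha k_1+\beta k_2=0 \qand l_1k_1+l_2k_2=1 .
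\]
Since $\alpha$ is outer and $\beta$ is inner, $k_1=\beta h$ and
$k_2=-\alpha h$ for some $h\in H^\infty$. Then $k_1(\zeta)$ and
$k_2(\zeta)$ both tend to $0$ as $\zeta$ increases to $1$, which
contradicts the second equation. \bx

From now on $d\geq 2$. The behaviour on the left comes from series
supported on the words $z_1^kz_2z_1^l$. For $y\in\fS$, let $y_k$ be the
power series in one variable whose $l$-th coefficient is the coefficient
of $z_1^kz_2z_1^l$ in $y$.

\begin{lem}\label{column}
If $y\in\Hd$, then each $y_k$ belongs to $H^\infty$ and
\[
\sum_{k\geq 0}|y_k(\zeta)|^2\leq\|y\|^2 \qfor \zeta\in\bbD .
\]
Conversely, if $h_0,h_1,\ldots\in H^\infty$ and $\sum_k|h_k|^2$ is
bounded on $\bbD$, then $\sum_kz_1^kz_2\,h_k(z_1)$ belongs to $\Hd$.
\end{lem}

\Prf For $g\in H^2$ we have $(y\,g(z_1))_k=y_kg$. Therefore
$\sum_k\|y_kg\|^2\leq\|y\|^2\|g\|^2$. In other words, the column
$(y_k)$ is a multiplier from $H^2$ to $H^2\otimes\ell^2$ of norm at most
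$\|y\|$, and this gives the first assertion.

Conversely, suppose that $\sum_k|h_k|^2\leq C$. The decomposition of
$\F$ into copies of $H^2$ shows that
$\sum_k\|h_k(z_1)f\|^2\leq C\|f\|^2$ for all $f\in\F$. The series
$z_1^kz_2\,h_k(z_1)f$, $k\geq 0$, are supported on disjoint sets of
words, and the conclusion follows. \bx

We will realize the following ideal of $H^\infty$ as an image of a left
annihilator:
\[
\J=\Big\{x\in H^\infty : \frac{x(\eta)}{1-\eta}\in H^2\Big\}.
\]

\begin{lem}\label{ideal}
The ideal $\J$ is not countably generated.
\end{lem}

\Prf Suppose that $x_1,x_2,\ldots$ generate $\J$. Choose $c_j>0$ so
small that the function $\omega=\sum_jc_j|x_j|$ on $\bbT$ satisfies
$\omega/|1-\eta|\in L^2(\bbT)$. For each $x\in\J$ there is then a
constant $C$ with $|x|\leq C\omega$ almost everywhere.

Since $1/|1-\eta|$ is not in $L^2(\bbT)$, each set $\{\omega<1/n\}$ has
positive measure. Choose subsets $E_n\subseteq\{\omega<1/n\}$ of
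positive measure with $\int_{E_n}|1-\eta|^{-2}\leq 2^{-n}$, and let $E$
be their union. Let $x\in H^\infty$ be the outer function with modulus
$|1-\eta|+\chi_E$. Then $x/(1-\eta)$ is an outer function with square
integrable modulus, and so $x\in\J$. However, $|x|\geq 1>n\omega$ on
$E_n$ for every $n$, a contradiction. \bx

For $\zeta\in\bbD$, put
\[
u(\zeta)=(1-\zeta)^{1/2},\qquad \lambda(\zeta)=1-\tfrac12u(\zeta),
\qquad \gamma(\zeta)=(1-\zeta)^{1/4},
\]
using principal branches. We have $|\arg u|\leq\pi/4$ and
$|u|\leq\sqrt2$, so that
\begin{equation}\label{stolz}
1-|\lambda|^2=\operatorname{Re}u-\frac{|u|^2}{4}
\geq\frac{|u|}{2\sqrt2}.
\end{equation}
It follows that $\sum_k|\lambda^k\gamma|^2=|u|/(1-|\lambda|^2)$ is at
most $2\sqrt2$. By Lemma~\ref{column}, the series
\begin{equation}\label{ab}
a=\sum_{k\geq 0}z_1^k\,z_2\,\lambda(z_1)^k\gamma(z_1)
\qand b=\gamma(z_1)
\end{equation}
belong to $\Hd$. It also follows from (\ref{stolz}) that
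$|1-\lambda|\leq 2\sqrt2\,(1-|\lambda|)$, and therefore
\begin{equation}\label{compare}
|1-\eta|\leq|1-\eta\lambda|+|1-\lambda|\leq 4\,|1-\eta\lambda|
\qfor \eta\in\bbT .
\end{equation}
Consider the left $\Hd$-module
\[
\K=\{(x,y)\in\Hd\times\Hd : xa+yb=0\}.
\]

\begin{prop}\label{image}
The image of $\K$ under the map $(x,y)\mapsto\pi(x)$ is $\J$.
\end{prop}

\Prf Let $(x,y)\in\K$ and write $\pi(x)=\sum_jc_j\eta^j$. Each word in
the support of $a$ contains $z_2$ exactly once, while $b$ involves only
$z_1$. Comparing the coefficients of the words $z_1^kz_2z_1^l$ in
$xa+yb=0$ and cancelling $\gamma$, we obtain
\begin{equation}\label{yk}
y_k=-\sum_{j=0}^kc_{k-j}\,\lambda^j \qfor k\geq 0 .
\end{equation}
By Lemma~\ref{column},
\[
\sum_{k\geq 0}\Big|\sum_{j=0}^kc_{k-j}\,\lambda(\zeta)^j\Big|^2
\leq\|y\|^2 \qfor \zeta\in\bbD .
\]
Let $\zeta$ tend to $1$, so that $\lambda(\zeta)$ tends to $1$. By
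Fatou's lemma the sequence $(c_0+\dots+c_k)_{k\geq 0}$ is square
summable. This is the sequence of Taylor coefficients of
$\pi(x)/(1-\eta)$, and so $\pi(x)\in\J$.

Conversely, let $h=\sum_jc_j\eta^j$ belong to $\J$, and define
$y_k\in H^\infty$ by (\ref{yk}). For fixed $\zeta$, the numbers
$-y_k(\zeta)$ are the Taylor coefficients of the function
$h(\eta)/(1-\eta\lambda(\zeta))$. Hence (\ref{compare}) gives
\[
\sum_{k\geq 0}|y_k(\zeta)|^2
=\Big\|\frac{h}{1-\eta\lambda(\zeta)}\Big\|_{H^2}^2
\leq 16\,\Big\|\frac{h}{1-\eta}\Big\|_{H^2}^2 .
\]
By Lemma~\ref{column}, $y=\sum_kz_1^kz_2\,y_k(z_1)$ belongs to $\Hd$.
Finally, (\ref{yk}) says that $h(z_1)a+yb=0$. Thus $(h(z_1),y)\in\K$.
\bx

\begin{thm}\label{left}
Let $2\leq d\leq\infty$ and let $a$ and $b$ be as in {\rm(\ref{ab})}.
Then the left ideal $\Hd a\cap\Hd b$ is not countably generated, and
$\Hd$ is not left coherent. Furthermore, the finitely presented left
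module $\Hd/(\Hd a+\Hd b)$ has projective dimension at least $3$.
\end{thm}

\Prf If $\K$ were countably generated, then Proposition~\ref{image}
would show that $\J$ is a countably generated ideal of $H^\infty$. By
Lemma~\ref{ideal} it is not. Since $\Hd$ has no zero divisors, the map
$(x,y)\mapsto xa$ is an isomorphism of $\K$ onto $\Hd a\cap\Hd b$. This
proves the first assertion. Also, $\K$ is the kernel of a surjection
from a free module of rank two onto $\Hd a+\Hd b$. By Schanuel's lemma,
this left ideal is not finitely presented.

For the last assertion we must show that $\K$ is not projective. By
Kaplansky's theorem \cite{Kap}, a projective module is a direct sum of
countably generated modules. It is therefore enough to prove that $\K$
is indecomposable.

Suppose that $\K=\K_1\oplus\K_2$ and that $\ell_i\in\K_i$ are nonzero.
Let $B$ be the $2\times 2$ matrix with rows $\ell_1$ and $\ell_2$, and
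let $C$ be the column with entries $a$ and $b$. Then $BC=0$ and
$\rho(C)=1$, and so $\rho(B)\leq 1$ by Theorem~\ref{sylvester}. Hence
there are a row $\ell$ and nonzero $c_1,c_2\in\Hd$ with
$\ell_i=c_i\ell$. From $c_1\ell C=0$ we obtain $\ell\in\K$. Write
$\ell=\ell'+\ell''$ with $\ell'\in\K_1$ and $\ell''\in\K_2$. Since
$c_1\ell\in\K_1$, we have $c_1\ell''=0$ and so $\ell''=0$. In the same
way $\ell'=0$. Thus $\ell=0$, a contradiction. \bx

Theorems~\ref{right} and \ref{left} distinguish the row ball from the
column ball by ring theory alone, although by Theorem~\ref{nevanlinna}
their fields of fractions coincide when $d$ is finite.

\begin{cor}\label{opposite}
For $2\leq d\leq\infty$, the ring $\Hd$ has no anti-automorphism.
Equivalently, the algebras of bounded noncommutative functions on the
row ball and on the column ball are not isomorphic as rings.
\end{cor}

\Prf An anti-automorphism would interchange left and right coherence.
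\bx

\begin{rem}
The inner matrices given by Lemma~\ref{beurling} need not have entries
in the norm closure of $\fP$. Our argument therefore does not decide
whether the noncommutative disc algebra is a Sylvester domain. Nor does
it apply to the bounded functions on other operator space balls, such as
the noncommutative polydisc, where we have no substitute for
Lemma~\ref{beurling}.
\end{rem}

\end{document}
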